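\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FA}{\mathbf{FA}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\vv}{\mathbb{V}}
\newcommand{\ww}{\mathbb{W}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\ss}{\mathbb{S}}
\newcommand{\Can}{\mathsf{Can}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
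\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ev}{ev}

\title[Holomorphic forms in genus three and in degrees up to thirty]{$\FA$-modules of holomorphic forms on $\Mb_{g,n}$\\ in genus three and in degrees up to thirty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\FA$-modules $H^{k,0}(\Mb_{g,*})$ for $0<k\le 30$ and all $g\ge2$ in terms of Teichm\"uller modular forms. They are generated by canonical forms and vanish for $g\ge 6$. This vanishing fails for $k=31$. In genus $3$ we prove the same description in every degree, using work of Ta\"ibi in one case. The description is false in general: in genus $10$ and $11$ there are holomorphic $37$-forms with nonzero pullback to the divisor of irreducible nodal curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

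Forgetting markings and attaching rational tails make the spaces of holomorphic forms $H^{k,0}(\Mb_{g,A})$ into a functor of the finite set $A$. This functor is the \emph{$\FA$-module} $H^{k,0}(\Mb_{g,*})$. Canning, Larson, Payne, and Willwacher computed it for $k\le 18$ and all $g$, and for $g\le 2$ and all $k$ \cite{CLPW}. Their result extends to $k=19,20$ under a vanishing conjecture in genus $3$. Here we carry the computation to $k\le30$ for all $g$, and to all $k$ for $g=3$. We also show that the resulting pattern breaks down in degree $37$.

For a partition $\lambda$ of $m$, let $V_\lambda$ be the irreducible $\ss_m$-representation and let $C_\lambda$ be the $\FA$-module of \cite[Section 2.2]{CLPW}, so that
\[
C_\lambda(n)=\Ind_{\ss_m\times\ss_{n-m}}^{\ss_n}(V_\lambda\boxtimes\mathbf 1)\quad\text{for } n\ge m.
\]
It is simple when $\lambda_1\ge2$. Let $g\geq 2$, and let $K$ and $\ee$ be the canonical bundle and the Hodge bundle of $\Mb_g$. For integers $\mu_1\ge\dots\ge\mu_g$, let $\ee_\mu$ be the bundle with highest weight $\mu$ associated to $\ee$, and set
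\[
T_{g,\mu}:=H^0(\Mb_g,K\otimes\ee_\mu).
\]
This is the space of Teichm\"uller modular forms of weight $(\mu_1+13,\dots,\mu_g+13)$ that vanish twice along the boundary. Pullbacks of canonical forms on $\Mb_{g,k-3g+3}$ span a submodule
\[
\Can^k_g\subset H^{k,0}(\Mb_{g,*}),\qquad \Can_g^k\cong\bigoplus_{|\lambda|=k-3g+3}C_{\lambda^T}\otimes T_{g,\lambda},
\]
where $\lambda$ runs over partitions with at most $g$ rows.

\begin{thm}\label{thm:30}
Suppose $g\ge2$ and $0<k\le30$. Then $H^{k,0}(\Mb_{g,*})=\Can^k_g$, so
\[
H^{k,0}(\Mb_{g,*})\cong\bigoplus_{|\lambda|=k-3g+3}C_{\lambda^T}\otimes T_{g,\lambda}.
\]
This module vanishes if $g\ge6$. For $g=3,4,5$, it vanishes if $k<21,25,27$, respectively.
\end{thm}

The case $g=2$ is taken from \cite{CLPW}. The theorem includes \cite[Conjecture 1.2]{CLPW}, which is based on computations of Bergstr\"om and Faber. All of its vanishing ranges are sharp.

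\begin{thm}\label{thm:first}
The first nonzero modules of positive degree in genus $3$, $4$, and $5$ are
\[
H^{k,0}(\Mb_{g,*})\cong
\begin{cases}
C_{3^5}&\text{if }(g,k)=(3,21)\\
C_{3^41^4}&\text{if }(g,k)=(3,22)\\
C_{3^31^8}\oplus C_{3^32^21^4}\oplus C_{3^32^4}&\text{if }(g,k)=(3,23)\\
C_{3^22^31^6}\oplus C_{3^32^31^3}&\text{if }(g,k)=(3,24)\\
C_{4^31^4}\oplus C_{4^32^2}&\text{if }(g,k)=(4,25)\\
C_{5^3}&\text{if }(g,k)=(5,27)\\
C_{5^2\,3\,1^3}\oplus C_{5^22^3}&\text{if }(g,k)=(5,28).
\end{cases}
\]
Furthermore, $H^{31,0}(\Mb_{6,16})\ne0$.
\end{thm}

Cl\'ery, Faber, and van der Geer found the relation between $T_{g,\lambda}$ and the middle cohomology of local systems, and computed these spaces in many cases in genus $3$ \cite{CFG}. The main point of Theorem \ref{thm:30} is that there are no other holomorphic forms. In genus $3$ this needs no bound on the degree.

\begin{thm}\label{thm:g3}
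For every $k>0$, we have $H^{k,0}(\Mb_{3,*})=\Can^k_3$.
\end{thm}

For odd $k\ge31$, our proof of Theorem \ref{thm:g3} uses Ta\"ibi's description of the intersection cohomology of $\A_3$ \cite{Taibi}. That description rests on Arthur's endoscopic classification; see \cite[Section 1]{CPT} for the status of its foundations. We do not invoke it anywhere else.

Forms in $\Can_g^k$ pull back to zero along the gluing map $\xi\colon\Mb_{g-1,n+2}\to\Mb_{g,n}$. The theorems above might suggest that all holomorphic forms of positive degree are of this kind. They are not.

\begin{thm}\label{thm:37}
The map $\xi^*$ is nonzero on $H^{37,0}(\Mb_{11,9})$ and on $H^{37,0}(\Mb_{10,11})$. In particular, $H^{37,0}(\Mb_{g,*})\ne\Can^{37}_g$ for $g=10,11$.
\end{thm}

\begin{rem}
The least $k>0$ for which $H^{k,0}(\Mb_{g,*})\neq\Can^k_g$ in some genus therefore lies between $31$ and $37$. We do not determine it. Nor do we know whether Theorem \ref{thm:g3} extends to $4\le g\le9$.
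\end{rem}

\noindent{\bf Overview.} In Section \ref{sec:lt}, we attach to a holomorphic form its leading term, a vector-valued form on $\Mb_g$. Section \ref{sec:pull} contains the key to the induction on $g$. A holomorphic form extends across curves with a cusp, and this constrains its pullback along $\xi$ by means of the Wahl map. This argument takes the place of the graph complexes in \cite{CLPW}. In Section \ref{sec:T}, we study $T_{g,\mu}$ in low weight. In Section \ref{sec:g3}, we treat genus $3$, where the hardest case requires cup product with the Ceresa class. We prove Theorems \ref{thm:30} and \ref{thm:first} in Section \ref{sec:30}, and Theorem \ref{thm:37} in Section \ref{sec:37}.

\section{Canonical forms and leading terms}\label{sec:lt}

We work with stacks over $\cc$ and often write line bundles additively. Let $\pi\colon\C\to\Mb_g$ be the universal curve and $\Delta=\sum\Delta_h$ the boundary. Put $L=\det\ee$ and $\ff=\pi_*\omega_\pi^{\otimes2}=\Omega^1(\log\Delta)$. By \cite{HM},
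\begin{equation}\label{eq:K}
\det\ff=13L-\Delta,\qquad K=13L-2\Delta=2\det\ff-13L.
\end{equation}
We write $S_\lambda$ for Schur functors. From \cite{CLPW} we use that holomorphic forms of positive degree have degree at least $11$ in genus $1$ and at least $17$ in genus $2$. We also use that $H^{k,0}(\Mb_{2,*})=\Can^k_2$ for all $k>0$.

\subsection{Canonical forms}
The fiber power $\C^m$ has canonical Gorenstein singularities and is resolved by $\Mb_{g,m}$. Hence the space of canonical forms on $\Mb_{g,m}$ is
\[
\rho=H^0(\Mb_g,K\otimes\ee^{\otimes m})\otimes\mathrm{sgn}=\bigoplus_{|\lambda|=m}V_{\lambda^T}\otimes T_{g,\lambda};
\]
compare \cite[Theorem 13.1]{CFG}. These forms pull back to zero on every boundary divisor. By the definition of $C_\rho$ as an induced module, we obtain a morphism $C_\rho\to H^{3g-3+m,0}(\Mb_{g,*})$. It is injective, because pullbacks from different $m$-element subsets lie in different K\"unneth components on the fibers of $\C^n\to\Mb_g$. Its image is $\Can_g^{3g-3+m}$.

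\subsection{Leading terms}
Let $\omega\in H^{k,0}(\Mb_{g,n})$. Throughout, we put
\[
p=k-n,\qquad j=3g-3-p=\dim\Mb_{g,n}-k.
\]
View $\omega$ as a form on the locus where $\C^n\to\Mb_g$ is smooth, and let $\iota_i$ be contraction with vertical vectors in the $i$th factor. The \emph{leading term} of $\omega$ is
\[
\lt(\omega)=\iota_1\cdots\iota_n\omega\in H^0(\Mb_g,\Omega^p\otimes\ee^{\otimes n}).
\]
Over curves of compact type, let $\theta\colon\ee\to\Omega^1\otimes\ee^\vee$ be the derivative of the period map. We write $\theta^{(i)}$ for its action on the $i$th factor of $\ee^{\otimes n}$.

\begin{lem}\label{lem:lt}
We have $\theta^{(i)}\wedge\lt(\omega)=0$ for all $i$. If $\lt(\omega)=0$, then $\omega$ is a sum of pullbacks along the forgetful maps to $\Mb_{g,n-1}$.
\end{lem}

\begin{proof}
Over $\M_g$, the map $\theta\wedge$ is the connecting homomorphism for the direct image of
\[
0\to\pi^*\Omega^{p+1}\to\Omega^{p+1}_\C\to\pi^*\Omega^p\otimes\omega_\pi\to0.
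\]
The form $(\prod_{l\ne i}\iota_l)\,\omega$ lifts $\pm\lt(\omega)$, which gives the first claim.

Fix a multisection $Z$ of $\pi$. Let $e_i$ be the operator that restricts a form to $x_i\in Z$, averages over $Z$, and pulls back again. The $e_i$ commute and preserve holomorphic forms. Moreover, $e_i$ commutes with $\iota_l$ for $l\ne i$, and it fixes every form killed by $\iota_i$. If $\iota_1\cdots\iota_n\omega=0$, we may therefore replace the $\iota_i$ by $1-e_i$ one at a time. We obtain $\prod_i(1-e_i)\omega=0$.
\end{proof}

Thus $H^{k,0}(\Mb_{g,*})=\Can^k_g$ as soon as $\lt(\omega)=0$ for all $k$-forms with $j>0$.

Call $\omega$ \emph{cuspidal} if it pulls back to zero along $\xi$ and along all maps gluing two curves of positive genus. In that case the pullback of $\lt(\omega)$ to $\Delta$ vanishes. So $\lt(\omega)$ is a section of
\begin{equation}\label{eq:cusp}
\Omega^p(\log\Delta)(-\Delta)\otimes\ee^{\otimes n}=K\otimes\wedge^j\ff^\vee\otimes\ee^{\otimes n}.
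\end{equation}

\begin{lem}\label{lem:traceless}
Suppose $g\ge3$ and $\lt(\omega)\ne0$.
\begin{enumerate}
\item If $\omega$ is cuspidal and $j\ge1$, then $T_{g,\mu}\ne0$ for some $\mu$ with $|\mu|=n-2j$ and $\mu_g\le-2$.
\item If $g=3$ and $j=2$, then $\lt(\omega)$ takes values in $\Sym^n\ee$.
\end{enumerate}
\end{lem}

\begin{proof}
The dual of multiplication $\ff^\vee\to\Sym^2\ee^\vee$ is generically injective, by Noether's theorem. So $\lt(\omega)$ gives a nonzero section of $K\otimes\wedge^j\Sym^2\ee^\vee\otimes\ee^{\otimes n}$ on $\M_g$. By \eqref{eq:cusp}, it extends to $\Mb_g$ if $\omega$ is cuspidal. By Lemma \ref{lem:lt}, every contraction of a factor $\ee^\vee$ with a factor $\ee$ kills this section.

Such traceless tensors decompose into irreducible summands of highest weight
\[
\mu=(\lambda_1,\lambda_2,\dots,-\kappa_2,-\kappa_1).
\]
Here $S_\lambda\ee\subset\ee^{\otimes n}$ and $S_\kappa\ee^\vee\subset\wedge^j\Sym^2\ee^\vee$, and $\lambda$ and $\kappa$ have at most $g$ rows in total \cite{Koike}. If $j\ge1$, then $\kappa_1\ge2$, which proves (1). If $j=2$, then $\kappa=(3,1)$, which proves (2).
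\end{proof}

\section{Pullback formulas}\label{sec:pull}

The Wahl map $\wedge^2H^0(K_C)\to H^0(3K_C)$ sends $s\wedge t$ to $s\,dt-t\,ds$. Ciliberto and Miranda proved that it is injective for a general curve $C$ of genus at most $8$ \cite{CM}.

\begin{prop}\label{prop:wahl}
Let $2\le h\le8$ and $\omega\in H^{k,0}(\Mb_{h+1,n})$. If $\xi^*\omega$ lies in $\Can^k_h$, then $\xi^*\omega=0$.
\end{prop}

\begin{proof}
Let $(C,y,x_1,\dots,x_n)$ be a general pointed curve of genus $h$, and let $\vol$ be a local volume form on $\M_h$ near $C$. By hypothesis, $\xi^*\omega=\vol\wedge\eta$ for a relative form $\eta$ on $\C^{n+2}$. It is symmetric in the two glued points. It therefore induces a holomorphic form $\eta_C$ on $\Sym^2C\times C^n$, and we must show that $\eta_C=0$.

Pinching an effective divisor of degree $2$ to a point produces a node if the divisor is reduced, and a cusp otherwise. This works in flat families. It defines a map $\gamma$ from a neighborhood of $(C,2y,x)$ in $\Sym^2\C\times_{\M_h}\C^n$ to the versal deformation space of the pointed cuspidal curve. That space is smooth, and the curves with a cusp have codimension $2$ in it. So $\omega$ extends over it, and $\gamma^*\omega=\vol\wedge\eta$.

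We claim that $d\gamma$ kills a tangent vector $\zeta$ at $(C,2y,x)$ whose image in $H^1(T_C)$ is nonzero. Let $z$ be a coordinate at $y$ and let $\epsilon^2=0$. Pinching the divisor $z^2=\epsilon$ gives the local ring $\cc[\epsilon]\{z^2,z^3-\epsilon z\}$. This ring is the image of $\cc[\epsilon]\{z^2,z^3\}$ under the automorphism $1-\frac{\epsilon}{3z}\partial_z$ of the punctured disc. Reglue the disc to $C\smallsetminus y$ by this automorphism, and keep the $x_i$ fixed. The resulting first order deformation $\zeta$ becomes trivial after pinching. Its image in $H^1(T_C)$ is a nonzero multiple of the Schiffer variation $[z^{-1}\partial_z]$, which evaluates quadratic differentials at $y$. This proves the claim.

It follows that $\iota_\zeta(\vol\wedge\eta)=0$, while $\iota_\zeta\vol\ne0$. Hence $\eta_C$ vanishes at $(2y,x)$, as a section of the bundle of forms. Since $y$ and $x$ are general, the K\"unneth formula reduces us to the following statement: a holomorphic form on $\Sym^2C$ that vanishes at every point of the diagonal is zero.

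This is clear for constants. The $1$-forms are $s(y)+s(y')$ with $s\in H^0(K_C)$, and such a form pulls back to $2s$ on the diagonal. For $2$-forms, restriction of $H^0(K_{\Sym^2C})=\wedge^2H^0(K_C)$ to the diagonal is the Wahl map, which is injective.
\end{proof}

\begin{lem}\label{lem:sep}
Suppose $\xi^*\omega=0$ and $0<h<g$. Then the pullback of $\omega$ to $\Mb_{h,A\cup y}\times\Mb_{g-h,A^c\cup e}$ is a sum of products $\alpha\otimes\alpha'$ in which both factors have positive degree.
\end{lem}

\begin{proof}
A component $\alpha\otimes1$ is detected on $\Mb_{h,A\cup y}\times\{\mathrm{pt}\}$ for any choice of point. Choose a curve with a nonseparating node. The same applies to $1\otimes\alpha'$.
\end{proof}

\section{Teichm\"uller modular forms of low weight}\label{sec:T}

\subsection{A lower bound}
The use of curves on K3 surfaces as test families is classical; see \cite{FP}. Let $(S,H)$ be a K3 surface of genus $g\geq3$ with Picard group $\mathbb ZH$. Outside a subset of codimension $2$, the members of $|H|=\pp^g$ are irreducible and nodal. There we have
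\begin{equation}\label{eq:K3}
\ee=Q(1),\qquad \deg\Delta=6g+18,\qquad K=\OO(g-23),
\end{equation}
where $Q=T_{\pp^g}(-1)$. For $g\le9$ and $g=11$, these curves are dense in $\M_g$ as $S$ varies \cite{Mu1,Mu3}.

\begin{prop}\label{prop:bound}
If $3\le g\le9$ and $T_{g,\mu}\ne0$, then $|\mu|+\mu_g\ge23-g$. For $g=6$, we also have $|\mu|\ge16$. Consequently, for $g=3,\dots,9$, the module $\Can^k_g$ vanishes when $k$ is less than $21$, $25$, $27$, $31$, $32$, $35$, $37$, respectively.
\end{prop}

\begin{proof}
A nonzero element of $T_{g,\mu}$ gives a nonzero section of $S_\mu Q\otimes\OO(|\mu|+g-23)$ on some $|H|$. The first inequality follows from the Borel--Weil theorem.

A general curve of genus $6$ lies in $|-2K_\Sigma|$, where $\Sigma$ is the quintic del Pezzo surface. On a general pencil in this system, $\ee=\OO(1)^6$ and $\deg\Delta=47$, so $\deg K=-16$. This gives the second inequality. The last statement follows from $\mu_g\le\lfloor|\mu|/g\rfloor$.
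\end{proof}

\subsection{The first nonzero spaces}
Let $V=\cc^g$. We recall the description of genus $3$ forms from \cite{CFG}. Let $\Hyp\subset\Mb_3$ be the hyperelliptic divisor. There is a section $\chi_9$ of $9L$ with divisor $\Hyp+\Delta_0+3\Delta_1$. There is also a section $\chi$ of $\Sym^4\ee\otimes L^{8}$ that vanishes on $\Delta_0+2\Delta_1$ and whose value is an equation of the canonical curve.

On the space $\pp^{14}$ of quartics, $\ee=V\otimes\OO(1)$ and $K=\OO(-15)$. Hence every element of $T_{3,\mu}$ has the form
\begin{equation}\label{eq:conc}
\chi_9^{2-d}F(\chi),\qquad d=|\mu|-15,
\end{equation}
for an equivariant polynomial map $F\colon\Sym^4V\to S_\mu V\otimes\det^{d-5}$ of degree $d$. The expression \eqref{eq:conc} is regular along $\Hyp$ exactly when $F$ vanishes to order at least $(d-2)/2$ on double conics \cite[Section 11]{CFG}.

\begin{lem}\label{lem:22}
If $|\mu|=22$ and $\mu_3=-2$, then $T_{3,\mu}=0$.
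\end{lem}

\begin{proof}
Here $d=7$, and the highest weight of the target of $F$ has last entry $0$. So the highest weight coordinate of $F$ depends only on the restriction of the quartic to a line. It is a polynomial of degree $7$ on binary quartics that vanishes to order $3$ on squares. Up to coordinates, a general binary quartic lies in the pencil $x^4+tx^2y^2+y^4$. This pencil has squares at $t=2,-2,\infty$. Since $7<9$, the polynomial is zero, and so is $F$.
\end{proof}

Put $R_{g,m}=\bigoplus_{|\lambda|=m}S_\lambda V\otimes T_{g,\lambda}$. For $d\le2$, let $I_d=\Sym^d\Sym^4V$. For $d=3,4$, let $I_d$ be the quotient of $\Sym^d\Sym^4V$ by the span of the $d$th powers of double conics.

\begin{prop}\label{prop:first}
There are isomorphisms of $\GL(V)$-representations
\begin{align*}
R_{3,15+d}&\cong I_d\otimes\det\nolimits^{5-d}&&\text{for }0\le d\le4,\\
R_{4,16}&\cong\Sym^2\Sym^2V\otimes\det\nolimits^3,\\
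R_{5,15+d}&\cong S_{d,d,d}(\Sym^2V)\otimes\det\nolimits^{3-d}&&\text{for }0\le d\le2.
\end{align*}
\end{prop}

\begin{proof}
The modular form \eqref{eq:conc} vanishes to order at least $2$ on $\Delta_0$ and at least $6-d$ on $\Delta_1$. So for $d\le4$ the only condition is the one along $\Hyp$. This settles genus $3$.

In genus $4$, consider the $\pp^{15}$-bundle over $\pp^9$ that parametrizes a quadric and a cubic modulo that quadric. Let $a$ and $b$ be the two tautological hyperplane classes. Then $\ee=V\otimes\OO(a+b)$ and $\det\ff=19a+18b$, so $K=-14a-16b$ by \eqref{eq:K}. In genus $5$, consider the Grassmannian of nets of quadrics. There $\ee=V\otimes\OO(1)$, $\det\ff=\OO(25)$, and $K=\OO(-15)$. In both cases the curves are stable outside codimension $2$. So $T_{g,\lambda}$ injects into the $\SL(V)$-invariant global sections of the resulting bundle. This embeds $R_{4,16}$ and $R_{5,15+d}$ in the stated representations.

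Conversely, the maximal minors of $\Sym^2\ee\to\ff$ form a section
\[
P\in H^0\big(\Mb_g,\wedge^{\binom{g-2}2}\Sym^2\ee\otimes L^{12-g}(-\Delta)\big).
\]
Its general value is the Pl\"ucker vector of the space of quadrics through the canonical curve. In genus $4$, the components of $P^2$ give all of the required sections. In genus $5$, the trigonal divisor gives a nonzero section $t$ of $8L-\Delta$ \cite{HM}, and we use the components of $P^dt^{2-d}$.
\end{proof}

\begin{prop}\label{prop:six}
We have $T_{6,\lambda}\ne0$ for $\lambda=(7,3,3,1,1,1)$.
\end{prop}

\begin{proof}
Let $W=\wedge^2\cc^5$. Let $Y$ parametrize integral nodal curves cut out on $G(2,5)$ by a $\pp^5$ and a quadric. The $\pp^5$ is given by a rank $6$ quotient $Q$ of $W$, and the quadric by a line $\OO(-b)\subset\Sym^2Q/\cc^5$. Put $a=\det Q$. Adjunction gives $\ee=Q\otimes\OO(a+b)$ and $\det\ff=37a+31b$, so $K=-17a-16b$. Therefore $K\otimes\ee_\lambda=S_{6,2,2}Q$ on $Y$.

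By skew Howe duality, the $\ss_5$-representation $(W^{\otimes5})^{\SL_5}$ is, up to sign, the weight $(2^5)$ space of $S_{5,5}\cc^5$. This is $V_{3,1,1}$. Hence $S_{3,1,1}Q$ has a nonzero invariant section. Its square is a nonzero invariant section $\sigma$ of $S_{6,2,2}Q$. The smooth curves in $Y$, modulo $\mathrm{PGL}_5$, form an open substack of $\M_6$ with complement of codimension $2$ \cite{Mu2,PV}. So $\sigma$ descends to $\M_6$.

For a nodal curve $C\in|-2K_\Sigma|$ we have $H^1(T_\Sigma|_C)=0$, because $H^1(T_\Sigma)=0$ and $H^2(T_\Sigma(-C))=H^0(T_\Sigma)^\vee=0$. Thus the map from this linear system to $\Mb_6$ is smooth at $C$, and $\sigma$ is regular along $\Delta_0$.

Suppose that $\sigma$ has a pole of order $m\ge1$ along $\Delta_h$, with $1\le h\le3$. Restrict its leading coefficient to a general $\Mb_{h,1}\times\{\mathrm{pt}\}$. We obtain a nonzero section of $K_{\Mb_{h,1}}\otimes\psi^{1-m}\otimes\ee_{\lambda'}$ that is regular at irreducible curves, where $\lambda'\subset\lambda$ has at most $h$ rows. For $h=1,2,3$, cover $\Mb_{h,1}$ by pencils of plane cubics, of $(2,3)$-curves on a quadric, and of plane quartics, each marked at a base point. On these pencils $\ee=\OO(1)^h$ and $\deg\psi=1$, and $K_{\Mb_{h,1}}$ has degree $-10$, $-13$, and $-14$. But $|\lambda'|$ is at most $7$, $10$, and $13$, respectively. This is a contradiction.
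\end{proof}

\section{Holomorphic forms when \texorpdfstring{$g=3$}{g=3}}\label{sec:g3}

Let $\vv=R^1\pi_*\qq$, a local system on the locus of compact type. For a smooth substack $Z$ of this locus, we call $W_{p+n}H^p(Z,\vv^{\otimes n})$ the \emph{pure part}. We denote its $(p+n,0)$ component by $H^p(Z,\vv^{\otimes n})_\hol$. Restriction to a dense open substack is surjective on pure parts and bijective on these components. As in \cite[Section 3.3]{CLPW}, the Leray spectral sequence gives
\[
H^{k,0}(\Mb_{g,n})=\bigoplus_{A\subset\{1,\dots,n\}}H^{k-|A|}(\M_g,\vv^{\otimes A})_\hol .
\]
The summands with $|A|<n$ make up the span of the pullbacks from $\Mb_{g,n-1}$. So $\lt$ is injective on the remaining summand, and Theorem \ref{thm:g3} is equivalent to the following statement.

\begin{prop}\label{prop:g3}
If $p\le5$ and $k=p+n>0$, then $H^p(\M_3,\vv^{\otimes n})_\hol=0$.
\end{prop}

Fix a class $\omega$ in this space. It lies in the irreducible summands $\vv_\lambda\subset\vv^{\otimes n}$ with $|\lambda|=n$, because the other summands are positive Tate twists.

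\subsection{Restriction to elliptic tails}
Let $D=\M_{2,1}\times\M_{1,1}$ and $X=\M_3\cup D\subset\Mb_3$. Let $q\colon D\to B=\M_2\times\M_{1,1}$ be the projection, and write $\vv|_D=\vv'\oplus\vv''$, with ranks $4$ and $2$. Extend $\omega$ to $H^p(X,\vv^{\otimes n})_\hol$, and let $\omega_0$ be its restriction to $D$.

Let $f\colon\Mb_{3,n}\to\Mb_3$ be the forgetful map. Over $X$, pullback along the Abel--Jacobi maps exhibits $\vv^{\otimes n}[-n]$ as a direct summand of $Rf_*\qq$. So $\omega_0$ determines the pullbacks of the form $\omega$ to the divisors lying over $\Delta_1$, and it consists of their leading terms.

Suppose $U\subset X$ is open and the form $\omega$ pulls back to zero on all closed strata outside $f^{-1}(U)$. Then $\omega$ lifts to $H^k_c(f^{-1}(U))$, by the weight argument of \cite[Section 2]{AC}. Hence it lifts to $H^p_c(U,\vv^{\otimes n})$.

\begin{lem}\label{lem:tail}
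The class $\omega_0$ lies in the K\"unneth components
\[
H^{p-1}(\M_{2,1},\vv'^{\otimes A})_\hol\otimes H^1(\M_{1,1},\vv''^{\otimes A^c})_\hol
\]
whose factors have weights at least $17$ and $11$. It vanishes unless $p=4$ and $n$ is even, or $p=5$ and $n$ is odd. If $\omega_0=0$, then $\omega$ is cuspidal, and $\omega=0$ unless $p=5$ and $n$ is even.
\end{lem}

\begin{proof}
Proposition \ref{prop:wahl} gives $\xi^*\omega=0$. The first claim then follows from Lemma \ref{lem:sep}. The second factor forces $|A^c|$ to be even. By the results in genus $2$, the first factor vanishes unless $p=4$ and $|A|$ is even, or $p=5$ and $|A|$ is odd.

If $\omega_0=0$, then $\omega$ is cuspidal and lifts to $H^p_c(\M_3,\vv^{\otimes n})$. This group vanishes for $p<5$, since the mapping class group has virtual cohomological dimension $7$ \cite{Harer}. If $n$ is odd, the hyperelliptic involution acts by $-1$, so $\vv^{\otimes n}$ has no cohomology on $\Hyp\cap\M_3$. Since $\M_3\smallsetminus\Hyp$ has affine coarse space, the group then vanishes for $p=5$ too.
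\end{proof}

\subsection{A gap in the Hodge numbers}
The Hodge filtration on $H^\bullet(\A_3,\vv_\mu)$ jumps only at sums of subsets of
\begin{equation}\label{eq:FC}
\{\mu_1+3,\ \mu_2+2,\ \mu_3+1\};
\end{equation}
see \cite[Theorem VI.5.5]{FC}. If $|\mu|$ is even, then $H^\bullet(\M_3,\vv_\mu)$ is the cohomology of an open substack of $\A_3$. The same restriction therefore holds for its pure part. Below, a \emph{motivic structure} consists of compatible Hodge and $\ell$-adic realizations, and we index Hodge--Tate weights by Hodge numbers.

\begin{lem}\label{lem:gap}
Suppose $p=4$ and $n$ is even, or $p=5$ and $n$ is odd. Let $|\lambda|=n$ and $M=W_kH^p(X,\vv_\lambda)$. Let $\Psi\colon M\to N$ be a morphism of pure motivic structures such that $h^{a,k-a}(N)=0$ for $11\le a\le k-17$. Then $\Psi(M^{k,0})=0$.
\end{lem}

\begin{proof}
If not, the Galois representation $\Psi(M)\otimes\overline\qq_\ell$ has an irreducible constituent $N'$ with Hodge--Tate weight $0$. By Lemma \ref{lem:tail}, the map from $M$ to the K\"unneth components listed there has a kernel without this weight. So $N'$ is a constituent, and hence a summand, of a tensor product $\sigma\otimes\tau$ of the following kind. The representation $\sigma$ is irreducible with nonnegative Hodge--Tate weights. The representation $\tau$ is attached to a cuspidal eigenform for $\SL_2(\mathbb Z)$, and has Hodge--Tate weights $0$ and $a$ with $11\le a\le k-17$.

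Let $\mathfrak g$ be the Lie algebra over $\cc_\ell$ of the algebraic monodromy group of $\sigma\oplus\tau$. It contains the Sen operator $\Theta$, which is semisimple with the Hodge--Tate weights as eigenvalues \cite{Sen}. Its image in $\mathrm{End}(\tau)$ contains $\mathfrak{sl}_2$ \cite{Ribet}. Let $e_0,e_a$ be eigenvectors of $\Theta$ in $\tau$. Lifting a root vector, we find $Y\in\mathfrak g$ with $[\Theta,Y]=aY$ and $Ye_0=e_a$.

A nonzero vector of eigenvalue $0$ in $N'\otimes\cc_\ell$ has the form $v\otimes e_0$. Then $Y(v\otimes e_0)=Yv\otimes e_0+v\otimes e_a$ is a nonzero vector of eigenvalue $a$ in $N'\otimes\cc_\ell$. This contradicts the hypothesis on $N$.
\end{proof}

\subsection{Even local systems}
\begin{proof}[Proof of Proposition \ref{prop:g3} for $n$ even]
By Lemma \ref{lem:tail}, we may assume that $p=4$ or $p=5$.

If $p=4$, only $\lambda=(n)$ contributes, by Lemma \ref{lem:traceless}(2). By \eqref{eq:FC}, Lemma \ref{lem:gap} applies to the restriction map from $X$ to $\M_3$. Hence $\omega=0$.

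If $p=5$, then $\omega$ is cuspidal. Suppose first that $k\le30$, so that $n\le24$. If $\omega\ne0$, Lemma \ref{lem:traceless}(1) gives $T_{3,\mu}\ne0$ with $|\mu|\le22$ and $\mu_3\le-2$. Proposition \ref{prop:bound} forces equality in both, which Lemma \ref{lem:22} excludes.

For $k>30$ we use Ta\"ibi's results \cite[Theorems 4.7.2 and 7.1.3]{Taibi}; see also \cite[Section 2]{CPT}. The pure part of $H^5(\M_3,\vv_\lambda)$ is a quotient of $IH^5(\A_3^{\mathrm{Sat}},\vv_\lambda)$. The intersection cohomology is a sum over level one Arthur parameters $\psi_0$ or $\psi_0\oplus\psi_1$, where $\psi_1$ has dimension $4$. Each contributes the spin representation of $\psi_0$, tensored with the half-spin representation of $\psi_1$ that the multiplicity formula selects.

For $\lambda\neq0$, the Hodge--Tate weight $0$ could occur outside degree $6$ only if $\psi_0=[3]$ and the selected half-spin representation had weights $0$ and $|\lambda|+5$. For these parameters, Arthur's sign character is trivial, while the holomorphic member of the archimedean packet has sign $-1$ on $\psi_1$. So the other half-spin representation is selected, with weights $\lambda_2+2$ and $\lambda_1+3$. (It gives the corresponding term in \cite[Conjecture 7.1]{BFG}, which is proved in \cite{Taibi}.) Hence $\omega=0$.
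\end{proof}

\subsection{Odd local systems}
By Lemma \ref{lem:tail}, it remains to treat $p=5$ and $n$ odd. In this case $\omega\mapsto\omega_0$ is injective.

\begin{lem}\label{lem:hook}
Only $\lambda=(n)$ and $\lambda=(n-1,1)$ can contribute to $H^5(\M_3,\vv^{\otimes n})_\hol$.
\end{lem}

\begin{proof}
View $\lt(\omega)$ as a vector field with values in $K\otimes\ee^{\otimes n}$. Its normal component along $D$ is $\omega_0$. At a point of $D$, write $\ee=E'\oplus E''$, and let $y$ and $e$ be the two branches of the node. The derivative of the period map is block diagonal in directions tangent to $D$. In the normal direction, its off-diagonal block is a nonzero multiple of $\ev_y\otimes\ev_e$ \cite[Chapter III]{Fay}.

In the identity $\theta^{(i)}\wedge\lt(\omega)=0$, pair the factor $\ee^\vee$ with the $E''$ part of the $l$th factor. Then subtract the same expression with $i$ and $l$ exchanged. The block diagonal terms are symmetric and cancel. We are left with
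\begin{equation}\label{eq:exchange}
\ev_y^{(i)}\ev_e^{(l)}\omega_0=\ev_e^{(i)}\ev_y^{(l)}\omega_0 .
\end{equation}

Along a fiber of $q$, the form $\omega_0$ is an element of $E'\otimes(E'\oplus E'')^{\otimes n}$. Identify $E'$ with the polynomials of degree at most $1$ in the hyperelliptic coordinate. Then $\omega_0$ becomes a collection of polynomials $P_A(y,(x_i)_{i\in A})$ of degree at most $1$ in each variable. By \eqref{eq:exchange}, the restriction $P_A|_{x_i=y}$ depends only on $A\smallsetminus i$. Fix $r=|A|$. By Lemma \ref{lem:tail}, we may assume $2\le r\le n-2$.

Such collections form a representation of $\SL(E')\times\ss_n$. It suffices to find the action of $\ss_n$ on its highest weight vectors. These are collections of translation invariant polynomials that are homogeneous of some degree $d\le(r+1)/2<r$. Write $P_A(0,x)=\sum_{|S|=d}c_{A,S}x^S$. The exchange condition shows that $c_{A,S}=c_S$ is independent of $A\supset S$.

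Suppose $d\ge2$, and let $|R|=d-2$. The coefficient of $y^2x^R$ in $P_A(y,x)=P_A(0,x-y)$ vanishes, so
\[
\sum_{\{i,l\}\subset A\smallsetminus R}c_{R\cup\{i,l\}}=0\qquad\text{for all }A\supset R.
\]
The sets $A\smallsetminus R$ and $A^c$ each have at least two elements. So the inclusion matrix of pairs in the sets $A\smallsetminus R$ is injective \cite{Gottlieb}, and all $c_S$ vanish.

Hence $d\le1$. The vector $(c_S)$ then lies in the trivial or the standard permutation representation, whose constituents are $V_n$ and $V_{n-1,1}$.
\end{proof}

Let $\nu\in H^1(X,\vv_{1,1,1})$ be the class of the Ceresa cycle. It is algebraic, of Hodge type $(2,2)$. Let $\delta=[D]$, and write $\langle\ ,\ \rangle$ for cup product followed by the polarization. In $H^2(X)$ we have
\begin{equation}\label{eq:HR}
\langle\nu,\nu\rangle=c\,(7L-2\delta)\ \text{ with }c\ne0,\qquad\text{and}\qquad[\Hyp]=9L-3\delta.
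\end{equation}
The first formula is due to Hain and Reed \cite{HR}. The second comes from the divisor of $\chi_9$.

\begin{proof}[Proof of Proposition \ref{prop:g3} for $n$ odd]
Suppose $\omega\ne0$. The form $\omega$ has degree $\dim\Mb_{3,n}-1$ and is killed by $\xi^*$. So it vanishes on all strata outside $f^{-1}(X)$, and $\overline\omega$ lifts to a class $\eta\in H^5_c(X,\vv^{\otimes n})$. Put $\eta_0=\eta|_D$. For $u\in H^2(X)$, define
\[
I(u)=\int_Xu\cup\langle\omega,\eta\rangle .
\]
Up to a nonzero constant, $I(\delta)$ is the squared $L^2$-norm of $\omega_0$, so $I(\delta)\ne0$. We have $I([\Hyp])=0$, because odd local systems have no cohomology on $\Hyp\cap X$. By \eqref{eq:HR},
\begin{equation}\label{eq:third}
I(\langle\nu,\nu\rangle)=\tfrac c3\,I(\delta).
\end{equation}
We now compute the left side in a second way.

Let $\ww=\vv_{1,1,1}\otimes\vv^{\otimes n}$. For $\lambda$ as in Lemma \ref{lem:hook}, the summands $\vv_\mu(-m)$ of $\vv_{1,1,1}\otimes\vv_\lambda$ have $|\mu|$ even, $\mu_1\ge n-2$, $\mu_2\le2$, $\mu_3\le1$, and $0\le m\le3$. By \eqref{eq:FC}, the pure part of $H^6(\M_3,\vv_{1,1,1}\otimes\vv_\lambda)(2)$ has $h^{a,k-a}=0$ for $8\le a\le k-7$. We apply Lemma \ref{lem:gap} to cup product with $\nu$ and find that $\nu\cup\omega$ vanishes on $\M_3$. It is therefore the Gysin image of a pure class of type $(k+1,1)$ in $H^4(D,\ww)$.

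This class has the form $q^*z$ with $z\in H^4(B,\ww)$. Indeed, $H^3(B,\vv'\otimes\ww)$ vanishes by parity, and the pure part of $H^2(B,\ww)$ is Tate by \cite[Proposition 3.3]{CLPW}. The normal bundle of $D$ has degree $-2$ on the fibers of $q$. Restricting $\nu\cup\omega$ to $D$ thus gives $q_*(\nu\cup\omega_0)=-2z$. By the projection formula,
\[
I(\langle\nu,\nu\rangle)=\pm\int_X\langle\nu\cup\omega,\nu\cup\eta\rangle=\pm\frac12\int_B\langle q_*(\nu\cup\omega_0),\,q_*(\nu\cup\eta_0)\rangle .
\]

For odd coefficients, the Leray spectral sequence of $q$ has only the row $R^1q_*\qq=\vv'$. So $\omega_0$ and $\eta_0$ are classes on $B$ with coefficients in $\vv'\otimes\vv^{\otimes n}$. Likewise $\nu|_D$ is a morphism $\phi\colon\vv'\to\vv_{1,1,1}$, and $q_*(\nu\cup-)$ is induced by $\phi$. By Schur's lemma, $\phi$ multiplies the polarization by a scalar $b$. The right side above is therefore $\pm\frac b2I(\delta)$.

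Since $\vv'$ has rank $4$, the class $\langle\nu,\nu\rangle$ has degree $\pm4b$ on a fiber of $q$. By \eqref{eq:HR}, this degree is $4c$. Hence $I(\langle\nu,\nu\rangle)=\pm\frac c2I(\delta)$. For either sign, this contradicts \eqref{eq:third}.
\end{proof}

\section{Holomorphic forms of degree at most 30}\label{sec:30}

For $10\le g\le15$, we test leading terms on pencils that lie in the boundary, following an idea of Chang and Ran \cite{CR}.

\begin{prop}\label{prop:mid}
Let $10\le g\le15$. If $\omega\in H^{k,0}(\Mb_{g,n})$ is cuspidal and $\lt(\omega)\ne0$, then $k\ge31$.
\end{prop}

\begin{proof}
Write $g=h+s$, with $(h,s)=(9,1)$ if $g=10$, and with $h=11$ otherwise. Take a Lefschetz pencil $R$ on a K3 surface of genus $h$, and mark $2s$ of its base points. Since $2s\le h-2$, a general point of $\Mb_{h,2s}$ lies on a positive dimensional family of such pencils on one surface. Gluing $i$ pairs of marked points maps $R$ to $\Mb_{h+i,2s-2i}$. There the divisor of curves with a nonseparating node has degree $6h+18-2i>0$ on $R$.

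Start with the section $\lt(\omega)$ of the bundle \eqref{eq:cusp}. Divide it by the largest possible power of the equation of that divisor, and pull it back along $\xi$. After $s$ such steps we have a nonzero section $\sigma$ on $\Mb_{h,2s}$. On a general $R$, it is a nonzero section of the bundle \eqref{eq:cusp} twisted by a line bundle of degree at most $0$.

By \eqref{eq:K3}, the Hodge bundle of the genus $h$ pencil is $\OO(2)\oplus\OO(1)^{h-1}$. By Noether's theorem, all summands of its bundle of quadratic differentials have degree at least $2$. For the glued family, $\ee$ has the additional graded piece $\OO^s$. The bundle $\ff$ has the additional pieces $\OO(1)^{2s}$ and $\OO^s$, and $\deg K=h-23+4s$. So the bundle \eqref{eq:cusp} is filtered by line bundles of degree at most
\[
(h-23+4s)+(4s-2j)+2n=2k-5h-17+2s .
\]
This number must be nonnegative. For $h=11$ we get $k\ge36-s\ge32$. For $g=10$ we get $k\ge30$.

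Suppose $g=10$ and $k=30$. Then the displayed number is $0$, so $\sigma|_R$ takes values in $\OO(2)^{\otimes n}\subset\ee^{\otimes n}$. At a member $C$ of $R$, the line $\OO(2)\subset H^0(K_C)$ is spanned by the differential that vanishes at the base points. Two different pencils through the same pointed curve give different lines. Since $n\ge3$, the section $\sigma$ vanishes at a general point. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:30}]
The case $g=3$ follows from Propositions \ref{prop:g3} and \ref{prop:bound}. We proceed by induction on $g$. Let $g\ge4$, and let $\omega\in H^{k,0}(\Mb_{g,n})$ with $0<k\le30$.

If $g\le6$, then $\xi^*\omega=0$ by Proposition \ref{prop:wahl}. If $g\ge7$, then $\xi^*\omega=0$ because $H^{k,0}(\Mb_{g-1,*})=0$. By induction, a nonzero product as in Lemma \ref{lem:sep} has degree at least $\min\{11+21,\,17+17\}=32$. Hence $\omega$ is cuspidal.

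Suppose $g\le9$, $j\ge1$, and $\lt(\omega)\ne0$. Lemma \ref{lem:traceless} and Proposition \ref{prop:bound} give $n-2j-2\ge23-g$. Then
\[
k=3g-3-j+n\ge2g+22+j\ge31,
\]
which is excluded. So $H^{k,0}(\Mb_{g,*})=\Can^k_g$ by Lemma \ref{lem:lt}. The vanishing statements follow from Proposition \ref{prop:bound}.

If $10\le g\le15$, all leading terms vanish by Proposition \ref{prop:mid}. Lemma \ref{lem:lt} and induction on $n$ then give $\omega=0$.

If $g\ge16$, we argue as Arbarello and Cornalba do \cite{AC}. By induction on $n$, the form $\omega$ also vanishes on the divisors with a rational tail. So it lifts to $H^k_c(\M_{g,n})$. This group is zero, since $k<2g-1$ \cite{Harer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Combine Theorem \ref{thm:30} and Propositions \ref{prop:first} and \ref{prop:six} with the decompositions
\begin{gather*}
\Sym^2\Sym^4=S_8\oplus S_{6,2}\oplus S_{4,4},\qquad I_3=S_{9,3}\oplus S_{7,4,1},\\
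\Sym^2\Sym^2=S_4\oplus S_{2,2},\qquad\wedge^3\Sym^2=S_{4,1,1}\oplus S_{3,3}.
\end{gather*}
Only $I_3$ needs comment. The representation $\Sym^3\Sym^4\cc^3$ has nine distinct summands. The two listed do not occur in $\Sym^6\Sym^2\cc^3$, so their concomitants vanish on double conics. Four of the others are the covariants $f^3$, $fH$, $fI$, $J$ of a binary quartic $f$. The last three are the Hessian of the ternary quartic, and the double and quadruple contractions of the quartic with its quadratic contravariant. None of these seven vanishes on the square of a smooth conic.
\end{proof}

\section{Holomorphic 37-forms when \texorpdfstring{$g=10,11$}{g=10,11}}\label{sec:37}

Let $\mathcal F_{11,9}$ be the moduli space of $9$-pointed K3 surfaces of genus $11$. It has dimension $37$. Ma constructed a nonzero canonical form $\Omega$ on its smooth projective models from a Borcherds product \cite[Theorems 1.1 and 1.3]{Ma}. We transfer $\Omega$ to moduli of curves through the correspondences studied by Barros \cite{Barros}.

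\begin{proof}[Proof of Theorem \ref{thm:37}]
Let $\mathcal P$ parametrize a polarized K3 surface $(S,H)$ of genus $11$, an integral nodal curve $C\in|H|$, and nine distinct smooth points of $C$. There are forgetful maps
\[
\Mb_{11,9}\xleftarrow{\ u\ }\mathcal P\xrightarrow{\ v\ }\mathcal F_{11,9}.
\]
The map $u$ is birational, by Mukai's theorem \cite{Mu3}, and $v$ is dominant. So there is a nonzero $\omega\in H^{37,0}(\Mb_{11,9})$ with $u^*\omega=v^*\Omega$.

On a general $S$, the curves in $|H|$ with two nodes form a family of dimension $9$; see \cite{Barros}. Some member of this family therefore passes through nine general points. So the locus of two-nodal curves in $\mathcal P$ still dominates $\mathcal F_{11,9}$, and $v^*\Omega$ has nonzero pullback to it. It follows that $\xi^*\xi^*\omega\ne0$ on $\Mb_{9,13}$. Thus $\xi^*$ kills neither $\omega$ nor $\xi^*\omega\in H^{37,0}(\Mb_{10,11})$.
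\end{proof}

\begin{rem}
The form $\xi^*\xi^*\omega$ is a canonical form on $\Mb_{9,13}$, so Proposition \ref{prop:wahl} fails for $h=9$. This agrees with \cite{CM}: genus $9$ is the first in which the Wahl map of a general curve has a kernel.
\end{rem}

\end{document}
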